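\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\val}{\operatorname{val}}
\newcommand{\re}{\operatorname{Re}}

\title{The sharp exponent in R\'enyi's X-ray theorem for lattice directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of R\'enyi and Heppes, any $n+1$ X-rays determine a distribution of $n$ point masses among all mass distributions. We find the true number of X-rays, up to a power of $\log n$, for lattice directions in every dimension $d\geq2$. Consider sets of $m$ lattice directions in which at least half of the $d$-element subsets are linearly independent (for $d=2$ this is no restriction). Let $\psi_d^+(m)$ be the least size of a subset of $\Z^d$ that has, in such a set of directions, the same X-rays as some other nonnegative function. We prove $c\,m^d\leq\psi_d^+(m)\leq m^d(\log m)^C$ for large $m$. The upper bound lowers the previously known exponent $d+1$ to the optimal value $d$; its proof uses H\"ormander's $L^2$ estimate for the $\bar\partial$-equation. The lower bound extends a recent quadratic bound of Alpers. As consequences we obtain the exponent for the size of the smallest non-additive sets, the worst-case threshold for reconstruction by linear programming, and a lower bound of order $m^d$ for switching components with lattice directions in general position.
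\end{abstract}

\section{Introduction}
How many X-rays are needed to determine $n$ points? The classical answer is due to R\'enyi~\cite{renyi} and Heppes~\cite{heppes}: a distribution of $n$ point masses in $\R^d$ is determined, among all mass distributions, by its projections along any $n+1$ directions. Regular polygons show that this cannot be improved for real directions in the plane. Discrete tomography, however, works with lattice directions, for which these examples are not available. In this paper we determine the exponent of $n$ that replaces the linear bound.

We need some definitions. A \emph{lattice direction} is represented by a primitive vector $s\in\Z^d$, and the members of a set $S$ of directions are always pairwise nonparallel. The \emph{X-ray} in direction $s$ of a finitely supported function $f$ lists the sums of $f$ over the lines parallel to $s$; a set $F$ is identified with its indicator function $\one_F$. We call $f$ a \emph{ghost} for $S$ if its X-rays in the directions of $S$ vanish. Let $\psi^+(S)$ be the least cardinality of a set $F\subseteq\Z^d$ that has the same X-rays in these directions as a nonnegative function other than $\one_F$. Then
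\[
\psi^+(S)=\min\bigl\{\,|\{x: f(x)<0\}| \;:\; f\colon\Z^d\to\R \text{ is a nonzero ghost for } S\,\bigr\}.
\]
Indeed, subtracting $\one_F$ from a competing function gives a ghost that is negative only on $F$. Conversely, if $F=\{f<0\}$, then $\one_F+\varepsilon f$ takes values in $[0,1]$ for small $\varepsilon>0$. Thus $\psi^+(S)$ is also the size of the smallest set that is not determined among grey-scale images. Such sets are known as \emph{non-additive} sets, and they are the sets that the linear programming relaxation of the reconstruction problem fails to identify \cite{flrs,fssv,ahk}. In compressed sensing the same quantity governs the uniform recovery of sparse nonnegative vectors \cite{dt,ps}.

Let $b(S)$ denote the number of linearly independent $d$-element subsets of $S$. To keep the problem $d$-dimensional, we call a set $S$ of $m\geq d$ directions \emph{spread} if $b(S)\geq\frac12\binom md$, and we let $\psi_d^+(m)$ be the minimum of $\psi^+(S)$ over all spread sets of $m$ lattice directions. Sets in general position are spread, and for $d=2$ so is every set.

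Most earlier work concerns \emph{switching components}, that is, the case in which the competitor is again a set. Write $\psi_{\Z^d}(m)$ for the least $n$ such that two different $n$-point lattice sets have equal X-rays in $m$ directions spanning $\R^d$. Alpers and Larman~\cite{al} proved $\psi_{\Z^d}(m)=O(m^{d+1+\varepsilon})$ by the pigeonhole principle, using directions of length $O(m^{1/d})$. If weights are allowed, the coefficients of $\prod_{s\in S}(1-z^s)$ form a ghost~\cite{ht}, and for the same directions this gives $\psi_d^+(m)=O(m^{d+1})$. We know of no better upper bound in the literature. In the other direction, Alpers~\cite{alpers} recently proved $\psi_{\Z^d}(m)\geq m^2/9-O(m\log m)$, together with a quadratic lower bound for the whole support of a ghost. For small $m$ see~\cite{sato}, and for a survey see~\cite{ag}.

Our main result is that
\[
\psi_d^+(m)=m^{d+o(1)}\qquad\text{for every fixed } d\geq2 .
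\]
The principal step is Thm.~\ref{thm:upper}, which provides ghosts with only $m^d(\log m)^C$ negative values. The matching lower bound is Thm.~\ref{thm:lower}. In the plane it shows that the bound of~\cite{alpers} holds, with the same constant, against arbitrary nonnegative competitors, and in this form its exponent is therefore best possible. For $d\geq3$ and spread directions it raises the exponent from $2$ to $d$, also for switching components.

Sect.~\ref{sect:remarks} contains the resulting form of R\'enyi's theorem and a consequence for reconstruction algorithms. We do not determine the order of $\psi_{\Z^2}(m)$, which remains between $m^2$ and $m^{3+\varepsilon}$; the bearing of our result on that problem is also discussed there.

Throughout, $d\geq2$ is fixed and constants may depend on $d$. We write $X\ll Y$ or $Y\gg X$ for $X=O(Y)$, and $X\asymp Y$ if $X\ll Y\ll X$. The Euclidean norm is $|\cdot|$, and $\ip{\cdot}{\cdot}$ is the standard scalar product, extended bilinearly to $\C^d$. For a multi-index $\alpha$, however, $|\alpha|$ is the sum of its entries. For a finitely supported $f\colon\Z^d\to\C$ we put
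\[
\hat f(\zeta)=\sum_x f(x)e^{\ip{x}{\zeta}},\qquad \zeta=\eta+i\theta\in\mathbb X=\C^d/2\pi i\Z^d,
\]
and for compactly supported smooth functions on $\R^d$ the sum is replaced by an integral. The coordinates $z_k=e^{\zeta_k}$ identify $\mathbb X$ with $(\C\setminus\{0\})^d$ and $\hat f$ with a Laurent polynomial. The X-ray of $f$ in direction $s$ vanishes if and only if $\hat f$ vanishes on $\{z^s=1\}$; see~\cite{ht}. The dual of a lattice $\Lambda$ is $\Lambda^*=\{y:\ip xy\in2\pi\Z\text{ for all }x\in\Lambda\}$.

\section{Lower bounds}\label{sect:lower}
The method of this section is that of Alpers~\cite{alpers}, who balances the directions modulo $2$ and studies the first nonvanishing moment form $2$-adically. We extend both steps from two to $d$ variables. To count the points of one sign only, we use the familiar device of summing the square of a polynomial against the ghost (compare~\cite{sato}).

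\begin{lem}\label{lem:balance}
Let $S$ be a set of $m$ lattice directions spanning $\R^d$. There is a basis of $\Q^d$ with the following property. Write the directions as primitive integer vectors in this basis, and let $m_k$ be the number of those whose last odd coordinate is the $k$th. Then $m_1\cdots m_d\geq2^{-d^2}b(S)$, and $m_1m_2\geq2m^2/9$ if $d=2$.
\end{lem}
\begin{proof}
Given a lattice $\Gamma\subseteq\Q^d$ of rank $d$, represent each direction by a primitive vector $s\in\Gamma$, and let $\bar s$ be its residue in $\Gamma/2\Gamma$. Let $J$ range over the $b(S)$ independent $d$-element subsets of $S$. We choose $\Gamma$ so that the positive integer $\prod_J[\Gamma:\Z J]$ is minimal.

For a subspace $E$ of $\Gamma/2\Gamma$, the lattice $\{x/2:x\in\Gamma,\ \bar x\in E\}$ contains $\Gamma$ with index $2^{\dim E}$. In passing to it we halve the representatives with $\bar s\in E$ and keep the others. By minimality, a uniformly random $J$ therefore satisfies
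\begin{equation}\label{eq:stable}
\mathbb E\,|\{s\in J:\bar s\in E\}|\leq\dim E .
\end{equation}
In particular, the residues span $\Gamma/2\Gamma$.

Let $\nu(y)$ be the number of directions with residue $y$. Starting from $E_0=\{0\}$, choose $y_k\notin E_{k-1}$ with $\nu_k=\nu(y_k)$ maximal, and let $E_k$ be the span of $y_1,\dots,y_k$. Then $\nu_1\geq\dots\geq\nu_d\geq1$, and
\[
\log\nu(\bar s)\leq\log\nu_d+\sum_{k<d}\one_{E_k}(\bar s)\log(\nu_k/\nu_{k+1})\qquad(s\in S).
\]
With \eqref{eq:stable} this gives $\mathbb E\sum_{s\in J}\log\nu(\bar s)\leq\log(\nu_1\cdots\nu_d)$. The residues of $J$ form one of at most $2^{d^2}$ multisets, and at most $\prod_{s\in J}\nu(\bar s)$ subsets have the same multiset as $J$. Hence, by the inequality of arithmetic and geometric means,
\[
2^{d^2}\geq\sum_J\prod_{s\in J}\nu(\bar s)^{-1}\geq\frac{b(S)}{\nu_1\cdots\nu_d}.
\]
Lift $y_1,\dots,y_d$ to a basis of $\Gamma$. In this basis $m_k\geq\nu_k$, which proves the first claim. If $d=2$, then $m_1\geq m/3$ because there are three nonzero residues, $m_1\leq m/2$ by \eqref{eq:stable}, and $m_2=m-m_1$.
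\end{proof}

\begin{thm}\label{thm:lower}
Let $S$ be a set of $m$ lattice directions spanning $\R^d$. Every nonzero ghost $f\colon\R^d\to\R$ for $S$ is negative at no fewer than
\[
2^{-d^2-1}\,b(S)-O(m^{d-1}\log m)
\]
points. For $d=2$ it is negative at no fewer than $m^2/9-O(m\log m)$ points.
\end{thm}
\begin{proof}
We use the coordinates of Lem.~\ref{lem:balance} and show that the number $n$ of negative values is at least $\frac12m_1\cdots m_d-O(m^{d-1}\log m)$.

Put $\mu_\alpha=\sum_xf(x)x^\alpha$. By polynomial interpolation these moments do not all vanish. Let $q$ be the least degree of a nonzero one. The nonzero form
\[
P(\xi)=\sum_xf(x)\ip x\xi^q=\sum_{|\alpha|=q}\binom q\alpha\mu_\alpha\xi^\alpha
\]
vanishes whenever $\ip s\xi=0$ for some $s\in S$. So it is divisible by $\prod_{s\in S}\ip s\xi$, and $q\geq m$.

The coefficients of $P$ generate a field that embeds in an algebraic closure of $\Q_2$. Let $\val$ be the resulting valuation, with $\val(2)=1$. Put $\omega(\alpha)=\frac1d\sum_kk\alpha_k$ and give the term $c\,\xi^\alpha$ the weight $\val(c)-\omega(\alpha)$. If the last odd coordinate of $s$ is the $k$th, then the $k$th term of $\ip s\xi$ is lighter than each other term by at least $1/d$. By Gauss's lemma, the least weight $w_0$ of a term of $P$ is the sum of the least weights in the linear factors and in their cofactor. Expanding the product, we see that the term of $P$ with exponent $\alpha$ has weight at least $w_0+(m_k-\alpha_k)/d$, for each $k$.

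Among the $\alpha$ with $|\alpha|=q$ that minimize $\val(\mu_\alpha)-\omega(\alpha)$, fix the lexicographically smallest. By Legendre's formula, the multinomial coefficients in $P$ have valuations between $0$ and $d\log_2q$. The minimum is therefore at most $w_0$ and at least $w_0+(m_k-\alpha_k)/d-d\log_2q$. Thus
\begin{equation}\label{eq:alpha}
\alpha_k\geq m_k-d^2\log_2q\qquad(k=1,\dots,d).
\end{equation}

We claim that the monomials $x^\beta$ with $0\leq\beta\leq\alpha$ (componentwise) are linearly independent on the support of $f$. Suppose that a nontrivial combination $\sum c_\beta x^\beta$, of degree $r$, vanishes there. Extend $\val$ to its coefficients. Among the $\beta$ with $|\beta|=r$ that minimize $\val(c_\beta)+\omega(\beta)$, let $\gamma$ be the lexicographically largest. Multiplying by $f(x)x^{\alpha-\gamma}$ and summing over $x$ gives
\[
\sum_{|\beta|=r}c_\beta\,\mu_{\alpha-\gamma+\beta}=0 .
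\]
The summand with index $\beta$ has valuation
\[
\bigl[\val(c_\beta)+\omega(\beta)\bigr]+\bigl[\val(\mu_{\alpha-\gamma+\beta})-\omega(\alpha-\gamma+\beta)\bigr]+\omega(\alpha-\gamma).
\]
Both brackets are minimal for $\beta=\gamma$, and by our two lexicographic choices this happens for no other $\beta$. So the sum is nonzero, a contradiction.

Let $V$ be the span of the $x^\beta$ with $\beta\leq\alpha$ and $|\beta|<q/2$. Every $g\in V$ satisfies $\sum_xf(x)g(x)^2=0$. If $g$ vanishes where $f<0$, it thus vanishes on the whole support of $f$, and $g=0$ by the claim. Hence $n\geq\dim V$. Clearly $\dim V\geq q/2$. Moreover, $\beta\mapsto\alpha-\beta$ exchanges the degrees below and above $q/2$, and at most $\prod_{k\geq2}(\alpha_k+1)$ of the $\beta\leq\alpha$ have degree $q/2$. So $\dim V\geq\frac12\alpha_1\cdots\alpha_d$. The first of these bounds suffices if $q\geq m^d$. Otherwise the second suffices, by \eqref{eq:alpha}.
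\end{proof}

\section{Upper bounds}\label{sect:upper}
The construction starts from a periodic pattern. If a sublattice $\Lambda\subseteq\Z^d$ of prime index $p$ contains no vector of $S$, then $1-p\one_\Lambda$ has mean zero on every lattice line with direction in $S$, and it is negative only on a set of density $1/p$. For $p$ of order $m$, a ball of radius about $m^{1+1/d}$ contains about $m^d$ points of $\Lambda$. Our task is to confine the pattern to such a ball while making the line sums exactly zero. A smooth cutoff leaves small errors, and these have to be removed without creating negative values where the cutoff is tiny or zero.

We do this locally. In the interior of the ball an explicit filter suffices (Lem.~\ref{lem:interior}). Near the boundary we use denser lattices, which depend on the depth and on the normal vector, and we remove the errors by solving a $\bar\partial$-equation (Lems.~\ref{lem:potential} and~\ref{lem:boundary}). Lem.~\ref{lem:lattices} shows that few lattices are needed.

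We first fix a smooth radial function $\kappa\geq0$ on $\R^d$, supported in the unit ball, such that $\kappa(0)=2$ and
\begin{equation}\label{eq:bump}
\hat\kappa(i\theta)\geq0\quad(\theta\in\R^d),\qquad
|\hat\kappa(\zeta)|\ll\exp\bigl(|\re\zeta|-\sqrt{|\zeta|}\bigr)\quad(\zeta\in\C^d).
\end{equation}
To obtain one, convolve the uniform distributions on the cubes $[-a_k,a_k]^d$, $k\geq1$, where $a_k$ is proportional to $k^{-3/2}$ and $\sqrt d\sum a_k=1/2$. Since $|\sinh z/z|\leq e^{|\re z|}\min\{1,1/|z|\}$, the transform of this convolution is $O(\exp(|\re\zeta|/2-c|\zeta|^{2/3}))$ for some $c>0$. Now average over the orthogonal group, convolve the result with itself, and normalize. Fix $c_0\in(0,1)$ such that $\kappa(x)\geq1$ for $|x|\leq c_0$.

For the rest of this section $h$ is a large integer, and $S$ consists of all lattice directions with $|s|\leq c_0h$. We set
\[
M=h^d,\quad L=\lceil(\log M)^3\rceil,\quad K=L^{d+3},\quad B=L^2K^2,\quad \rho=L^2B^2,\quad A=L^2\rho^2,
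\]
\[
R=ABMh,\qquad \tau_-=AK^2h,\qquad \tau_+=2AL^2Mh,
\]
\[
Z_0=\frac12\int_{\R^d}\kappa(x/h)\,|x_1|\,dx\asymp Mh,\qquad Z=Z_0+d+3 .
\]
Note that $K,B,\rho,A$ are powers of $L$, and that $Z$ and $\tau_+$ are $o(R)$. A quantity is \emph{negligible} if it is $O(M^{-k})$ for every fixed $k$, uniformly in all other parameters; an example is $e^{-\sqrt L/2}$.

The \emph{depth} of $x\in\R^d$ is $\tau(x)=Z+R-|x|$. Our ghost will be supported in $\Omega=\{x\in\Z^d:\tau(x)>0\}$, and errors will be measured against the continuous log-concave function
\[
W(x)=\min\{1,\tau(x)/R\}^A\quad\text{if }\tau(x)>0,\qquad W(x)=0\quad\text{otherwise}.
\]
For a function $w$ on $\Z^d$ write $w_\chi(x)=w(x)e^{-i\ip x\chi}$. We say that a sublattice $\Lambda\subseteq\Z^d$ of prime index \emph{serves} the point $a\in\Omega$ if there is a function $w\geq0$, supported in $\{x\in\Omega:\tau(x)\leq2\tau(a)\}$ and with $w(a)\geq W(a)$, such that for every $\chi\in\Lambda^*\setminus2\pi\Z^d$ some complex-valued ghost $f_\chi$ for $S$ satisfies
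\begin{equation}\label{eq:serve}
|f_\chi(x)-w_\chi(x)|\leq M^{-d-3}\,W(x)\qquad\text{for all }x\in\Z^d .
\end{equation}

\begin{lem}\label{lem:interior}
There is a lattice $\Lambda_0$ of prime index $p_0\asymp M$ that serves every $a\in\Omega$ with $\tau(a)\geq\tau_+$.
\end{lem}
\begin{proof}
Take a prime $p_0$ with $(4h+1)^d<p_0\leq2(4h+1)^d$, and let $\Lambda_0$ be given by the congruence $\sum_kx_k(4h+1)^{k-1}\equiv0\pmod{p_0}$. This lattice has no nonzero vector of length at most $2h$. Fix $\chi\in\Lambda_0^*\setminus2\pi\Z^d$. Modulo $2\pi$, the numbers $\ip s\chi$, $s\in S$, are distinct nonzero multiples of $2\pi/p_0$. Their distances $\alpha_s$ from $2\pi\Z$ therefore satisfy $\sum_s1/\alpha_s\ll M\log M$. Put $N_s=\lceil4\pi/\alpha_s\rceil$ and
\[
q_s(\vartheta)=\Bigl|\frac1{N_s}\sum_{j=0}^{N_s-1}e^{ij\vartheta}\Bigr|^{2L},\qquad
Q(\theta)=\prod_{s\in S}\bigl(1-q_s(\ip s\theta)\bigr).
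\]
Then $0\leq q_s\leq1$ and $q_s(0)=1$, while $q_s(\vartheta)\leq4^{-L}$ if $\vartheta$ has distance at least $\alpha_s/2$ from $2\pi\Z$.

Let $w(x)=W(a)\kappa\bigl((x-a)/(p_0hL)\bigr)$, and define $f_\chi$ by $\hat f_\chi(i\theta)=Q(\theta)\hat w_\chi(i\theta)$. As a Laurent polynomial $Q$ is divisible by each $1-z^s$, so $f_\chi$ is a ghost. If $\theta$ is within distance $1/(p_0h)$ of $\chi+2\pi\Z^d$, then $0\leq1-Q(\theta)\leq|S|4^{-L}$, and $|\hat w_\chi(i\theta)|\leq M^{O(1)}W(a)$. For all other $\theta$, Poisson summation and \eqref{eq:bump} show that $\hat w_\chi(i\theta)/W(a)$ is negligible. By Fourier inversion, $(f_\chi-w_\chi)/W(a)$ is negligible.

The frequencies of $Q$ have length $O(MhL\log M)$. Hence $f_\chi$ and $w$ are supported within distance $L^2Mh\leq\tau(a)/(2A)$ of $a$. There we have $W\geq(1-1/(2A))^AW(a)\geq W(a)/2$, and \eqref{eq:serve} follows.
\end{proof}

Now let $a\in\Omega$ with $\tau_-\leq\tau(a)<\tau_+$. We put
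\[
u=a/|a|,\qquad t=A/\tau(a),\qquad\text{so that}\quad \frac1{2L^2Mh}\leq t\leq\frac1{K^2h}.
\]
For a real or complex vector $v$ we write $v_\parallel=\ip vu$ and $v_\perp=v-v_\parallel u$. Let $T$ be the linear map that multiplies $u$ by $\sqrt A/t$ and the vectors orthogonal to $u$ by $\sqrt{R/t}$. Both factors lie between $1$ and $R$. We call a sublattice $\Lambda\subseteq\Z^d$ of prime index $p$ \emph{adapted} to $a$ if
\begin{enumerate}[(a)]
\item $M\leq K^2p^2th\leq16M$;
\item no nonzero $v\in\Lambda$ satisfies $|v|\leq2h$ and $|v_\parallel|\leq ph/(LM)$;
\item no nonzero $y\in\Lambda^*$ satisfies $|y_\perp|\leq L/h$ and $|y_\parallel|\leq Y$, where $Y=M/(L^dph)$.
\end{enumerate}
Condition (a) alone implies $p\leq6LM/K\leq M/L^{d+1}$, and hence $Y\geq L/h$.

The ghost conditions will be enforced by the plurisubharmonic function
\[
\varphi(\zeta)=\sum_{v\in\Z^d\setminus\{0\}}\kappa_v\log\bigl|2\sinh(\ip v\zeta/2)\bigr|,\qquad\kappa_v=\kappa(v/h),
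\]
on $\mathbb X$, where terms with $\kappa_v=0$ are omitted. We bound it from above by means of a nonnegative trigonometric polynomial, an idea that comes from work on the Erd\H os--Szekeres product problem \cite{atkinson,odlyzko}. It is important here that the multiplicities $\kappa_v$ need not be integers.

\begin{lem}\label{lem:potential}
The function $\varphi$ has the following properties.
\begin{enumerate}[(i)]
\item For all $\zeta=\eta+i\theta$ we have $\varphi(\zeta)\leq(Z_0+1)|\eta|+O(\log M)$.
\item Let $\Lambda$ be adapted to $a$, let $\chi\in\Lambda^*\setminus2\pi\Z^d$, and put $\zeta_0=tu+i\chi$. Then $\varphi(\zeta)\geq Z|\eta|-O(B)$ whenever $|T(\zeta-\zeta_0)|\leq2\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) In this part $u$ is an arbitrary unit vector. For $\sigma\geq0$ put
\[
G(\sigma,\theta)=\sum_{v\in\Z^d}\kappa_v\,e^{-\sigma|v_\parallel|}e^{i\ip v\theta}.
\]
For $\sigma>0$ we have $e^{-\sigma|x|}=\frac1\pi\int_\R\frac{\sigma e^{irx}}{\sigma^2+r^2}\,dr$, so Poisson summation gives
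\begin{equation}\label{eq:G}
\frac{G(\sigma,\theta)}\sigma=\sum_{y\in\theta+2\pi\Z^d}k(\sigma,y),\qquad
k(\sigma,y)=\frac M\pi\int_\R\frac{\hat\kappa\bigl(ih(y+ru)\bigr)}{\sigma^2+r^2}\,dr\geq0 .
\end{equation}
Thus $G\geq0$, and $G(\sigma,\theta)/\sigma$ is nonincreasing in $\sigma$.

Let $Z_u=\frac12\sum_v\kappa_v|v_\parallel|$. Expanding the exponential, we find
\begin{align*}
G(\sigma,0)&=G(0,0)-2\sigma Z_u+O(\sigma^2Mh^2),\\
\sigma k(\sigma,0)=\int\kappa(x/h)e^{-\sigma|x_\parallel|}\,dx&=M\hat\kappa(0)-2\sigma Z_0+O(\sigma^2Mh^2).
\end{align*}
The difference $G(0,0)-M\hat\kappa(0)$ is negligible, by Poisson summation and \eqref{eq:bump}. With $\sigma=M^{-3}$ we obtain
\begin{equation}\label{eq:Zu}
2(Z_0-Z_u)=\sum_{y\in2\pi\Z^d\setminus\{0\}}k(M^{-3},y)+O(1/M).
\end{equation}
In particular $Z_u\leq Z_0+1$.

Write $z_v=e^{-\sigma|v_\parallel|+i\ip v\theta}$ and $\lambda=1-M^{-3}$. Then
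\begin{align}
\varphi(\sigma u+i\theta)&=\sigma Z_u+\sum_{v\neq0}\kappa_v\log|1-z_v|,\label{eq:phi}\\
\sum_{v\neq0}\kappa_v\log|1-\lambda z_v|&=\sum_{j\geq1}\frac{\lambda^j}j\bigl(2-G(j\sigma,j\theta)\bigr).\label{eq:series}
\end{align}
The right side of \eqref{eq:series} is at most $6\log M$. Since $\lambda|1-z|\leq|1-\lambda z|$ for $|z|\leq1$, and $\sum\kappa_v\ll M$, this proves~(i).

(ii) We first show that
\begin{equation}\label{eq:dualsum}
t\sum_{y\in\Lambda^*\setminus\{0\}}k(\sigma,y)\ll1\qquad\text{for }\sigma\geq M^{-3}.
\end{equation}
If $|r|\leq Y/2$, then by (c) the points $h(y+ru)$ with $y\in\Lambda^*\setminus\{0\}$ have norm at least $L/2$ and mutual distances at least $L$. By \eqref{eq:bump}, this range of $r$ contributes a negligible amount. Divide the remaining range into intervals $I$ of length $Y/2$. For each $I$, the segments $y+Iu$ with $y\in\Lambda^*$ have mutual distances at least $L/(2h)$, so the tubes of radius $1/h$ around them are disjoint. Hence
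\[
\sum_{y\in\Lambda^*}\int_I\hat\kappa\bigl(ih(y+ru)\bigr)\,dr\ll h^{d-1}\int_{\R^d}e^{-\sqrt{h|x|}}\,dx\ll\frac1h .
\]
Summing over $I$ with the weight $r^{-2}$, we see that $|r|>Y/2$ contributes $O(tM/(hY^2))$ to \eqref{eq:dualsum}. By (a) we have $tM/(hY^2)=L^{2d}p^2th/M\leq16L^{2d}/K^2\leq1$, and \eqref{eq:dualsum} follows.

Next we check that $\varphi$ has no singularity near $\zeta_0$. Let $v\in\Z^d$ with $0<|v|\leq h$. If $v\notin\Lambda$, then $\ip v\chi$ has distance at least $2\pi/p$ from $2\pi\Z$, because $p$ is prime. If $v\in\Lambda$, then $t|v_\parallel|\geq1/(pLK^2)$ by (a) and (b). In both cases
\begin{equation}\label{eq:dist}
\operatorname{dist}\bigl(\ip v{\zeta_0},2\pi i\Z\bigr)\gg t|v_\parallel|+\frac1{pLK^2}.
\end{equation}
If $\delta\in\C^d$ and $|T\delta|<4\rho$, then
\begin{equation}\label{eq:delta}
|\delta_\parallel|\leq\frac{4t}L,\qquad|\delta_\perp|\leq4\rho\sqrt{t/R}\leq\frac{16}{phL^2K^2},
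\end{equation}
so $|\ip v\delta|$ is at most $16/L$ times the right side of \eqref{eq:dist}. Thus $\varphi$ is pluriharmonic on the ellipsoid $\mathcal E=\{\zeta:|T(\zeta-\zeta_0)|<4\rho\}$.

We now estimate $\varphi(\zeta_0)$ from \eqref{eq:phi} with $\sigma=t$ and $\theta=\chi$. By \eqref{eq:Zu} and \eqref{eq:dualsum}, $tZ_u\geq tZ_0-O(1)$. By \eqref{eq:dist}, $|1-z_v|\gg M^{-2}$ for $0<|v|\leq h$, so replacing $z_v$ by $\lambda z_v$ changes the sum in \eqref{eq:phi} by $O(1)$. With \eqref{eq:series} we get
\[
\varphi(\zeta_0)\geq tZ_0-O(1)-\sum_{j\geq1}\frac{\lambda^j}jG(jt,j\chi).
\]
By the monotonicity of $G(\sigma,\theta)/\sigma$, the terms with $j<p$ sum to at most $\sum_{0<j<p}G(t,j\chi)$. This is $O(1)$ by \eqref{eq:G} and \eqref{eq:dualsum}. Likewise, for $l\geq1$ the terms with $lp\leq j<(l+1)p$ sum to at most
\[
\frac{\lambda^l}{lp}\sum_{j=0}^{p-1}G(lpt,j\chi)=\frac{\lambda^l}l\sum_{v\in\Lambda}\kappa_v\,e^{-lpt|v_\parallel|}\ll\frac{\lambda^l}l\,LK^2 .
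\]
In the last step we used that, by (a) and (b), the numbers $ptv_\parallel$ with $v\in\Lambda$, $|v|\leq h$, are at least $1/(LK^2)$ apart. As $\sum_l\lambda^l/l=3\log M$, we conclude that $\varphi(\zeta_0)\geq tZ-O(B)$.

On $\mathcal E$ we have $0\leq Z(|\eta|-\eta_\parallel)\ll Z\rho^2/R\ll1$, by \eqref{eq:delta}. By (i) there is thus a constant $C$ such that $Z\eta_\parallel+C\log M-\varphi(\zeta)$ is nonnegative on $\mathcal E$. In the variable $T(\zeta-\zeta_0)$ this function is harmonic on a ball of radius $4\rho$, and it is $O(B)$ at the centre. By Harnack's inequality it is $O(B)$ on the concentric ball of radius $2\rho$, which proves~(ii).
\end{proof}

The next lemma follows the usual construction of peak sections in complex geometry (see, e.g.,~\cite{tian}). It rests on H\"ormander's theorem \cite[Thm.~4.4.2]{hormander}: if $D\subseteq\C^d$ is open and pseudoconvex, $\Phi$ is plurisubharmonic on $D$, and $\gamma$ is a $\bar\partial$-closed $(0,1)$-form with $\int_D|\gamma|^2e^{-2\Phi}<\infty$, then $\bar\partial g=\gamma$ has a locally square-integrable solution with
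\[
\int_D|g|^2e^{-2\Phi}(1+|z|^2)^{-2}\leq\int_D|\gamma|^2e^{-2\Phi}.
\]
We take $D=(\C\setminus\{0\})^d$ and pass to the coordinates $\zeta$. The Jacobian is $e^{2(\eta_1+\dots+\eta_d)}$, and $1+|z|^2\ll e^{2|\eta|}$. If $\gamma$ is supported in $\{|\eta|\leq1\}$, the solution therefore satisfies
\begin{equation}\label{eq:hormander}
\int_{\mathbb X}|g|^2e^{-2\Phi-2(d+2)|\eta|}\,d\eta\,d\theta\ll\int_{\mathbb X}|\gamma|^2e^{-2\Phi}\,d\eta\,d\theta .
\end{equation}

\begin{lem}\label{lem:boundary}
Let $a\in\Omega$ with $\tau_-\leq\tau(a)<\tau_+$. Every lattice adapted to $a$ serves $a$.
\end{lem}
\begin{proof}
Let $\Psi(\eta)=\sup_{x\in\R^d}\bigl(\ip x\eta+\log W(x)\bigr)$. This function is $2R$-Lipschitz, and
\[
\Psi(\eta)=Z|\eta|+\Psi_1(\eta),\qquad\Psi_1(\eta)=\sup_{|x|<R}\bigl(\ip x\eta+A\log(1-|x|/R)\bigr),
\]
where $\Psi_1$ is convex. Since $W$ is continuous and log-concave, Legendre duality gives
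\begin{equation}\label{eq:legendre}
\sup_\eta\bigl(\ip x\eta-\Psi(\eta)\bigr)=-\log W(x)\in[0,\infty].
\end{equation}

Let $x\in\R^d$ with $|T^{-1}x|\leq2$. Then $|x_\parallel|\leq2\tau(a)/\sqrt A$ and $|x_\perp|^2\leq4R\tau(a)/A$. As $|a|\geq3R/4$, it follows that $\tau(a+x)=\tau(a)-x_\parallel+O(\tau(a)/A)$. Hence $0<\tau(a+x)\leq2\tau(a)$ and
\[
\log W(a+x)=\log W(a)-tx_\parallel+O(1).
\]
Using these points $a+x$ in the definition of $\Psi$, we obtain
\begin{equation}\label{eq:Psi}
\Psi(\eta)\geq\ip a\eta+\log W(a)+2|T(\eta-tu)|-O(1).
\end{equation}
We define
\[
w(x)=W(a)\,\kappa\bigl(T^{-1}(x-a)\bigr)\,e^{-t\ip{x-a}u}\qquad(x\in\Z^d).
\]
This function has the required support, and $w(a)=2W(a)$.

Fix $\chi\in\Lambda^*\setminus2\pi\Z^d$. Let $\zeta_0=tu+i\chi$ and $\Delta(\zeta)=\min_{y\in2\pi\Z^d}|T(\zeta-\zeta_0+iy)|$. By Poisson summation,
\[
|\hat w_\chi(\zeta)|\leq W(a)\,e^{\ip a\eta}\det T\sum_{y\in2\pi\Z^d}\bigl|\hat\kappa\bigl(T(\zeta-\zeta_0+iy)\bigr)\bigr|.
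\]
Since the eigenvalues of $T$ lie in $[1,R]$, \eqref{eq:bump} and \eqref{eq:Psi} yield
\begin{equation}\label{eq:peak}
|\hat w_\chi(\zeta)|\,e^{-\Psi(\eta)}\ll R^d\exp\Bigl(-|\eta-tu|-\tfrac12\sqrt{\Delta(\zeta)}\Bigr).
\end{equation}

By \eqref{eq:delta}, the set $\{\Delta\leq2\rho\}$ is an embedded ellipsoid in $\mathbb X$ and lies in $\{|\eta|\leq1\}$. Choose a smooth $\beta\colon\mathbb X\to[0,1]$ supported in it, equal to $1$ on $\{\Delta\leq\rho\}$, and with gradient $O(R)$. We apply \eqref{eq:hormander} with
\[
\gamma=\bar\partial(\beta\hat w_\chi)=\hat w_\chi\,\bar\partial\beta,\qquad\Phi(\zeta)=\varphi(\zeta)+\Psi_1(\eta).
\]
On the support of $\gamma$ we have $\Delta\geq\rho$, and $\Phi\geq\Psi-O(B)$ by Lem.~\ref{lem:potential}(ii). By \eqref{eq:peak}, the right side of \eqref{eq:hormander} is at most $M^{O(1)}e^{O(B)-\sqrt\rho}$. This is negligible, because $\sqrt\rho=LB$. By Lem.~\ref{lem:potential}(i) and the choice of $Z$, we have $\Phi+(d+2)|\eta|\leq\Psi+O(\log M)$ everywhere. Hence $\int|g|^2e^{-2\Psi}$ is negligible for the solution $g$.

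The function $U=\beta\hat w_\chi-g$ is holomorphic on $\mathbb X$. Consider a point where $z^s=1$ for some $s\in S$. It lies outside the support of $\beta$, on which $\varphi$ is finite. Near this point we therefore have $U=-g$. Also, $e^{-2\Phi}$ is there at least a positive multiple of $|1-z^s|^{-2}$, because $\kappa_s\geq1$. The latter function is not locally integrable, whereas the left side of \eqref{eq:hormander} is finite. So $U$ vanishes on $\{z^s=1\}$ for every $s\in S$.

Expand the holomorphic function $U-\hat w_\chi=(\beta-1)\hat w_\chi-g$ in a Laurent series $\sum_xr(x)e^{\ip x\zeta}$. By \eqref{eq:peak} and our bound for $g$, the integral $\int|U-\hat w_\chi|^2e^{-2\Psi}$ is negligible. By Parseval's identity, so is
\[
|r(x)|^2\int_{\R^d}e^{2\ip x\eta-2\Psi(\eta)}\,d\eta
\]
for every $x\in\Z^d$. If $W(x)=0$, then the exponent is Lipschitz and, by \eqref{eq:legendre}, unbounded above. The integral then diverges, and $r(x)=0$. If $W(x)>0$, then the exponent is $8R$-Lipschitz, so by \eqref{eq:legendre} the integral is $\gg R^{-d}W(x)^{-2}$, and $r(x)/W(x)$ is negligible. Thus $f_\chi=w_\chi+r$ has finite support and satisfies \eqref{eq:serve}. It is a ghost because $\hat f_\chi=U$.
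\end{proof}

Adapted lattices are found by averaging over the sublattices of a given prime index, as in proofs of the Minkowski--Hlawka theorem.

\begin{lem}\label{lem:lattices}
Let $\tau_-\leq\ell<\tau_+$ and $\Omega_\ell=\{a\in\Omega:\ell\leq\tau(a)<\min\{2\ell,\tau_+\}\}$. There are a prime $p\leq M$ with $\ell/p\leq AKLh$ and a family of at most $L$ lattices of index $p$ such that, for all but $O(L^dR^{d-1}\ell/p)$ points $a\in\Omega_\ell$, some lattice of the family is adapted to $a$.
\end{lem}
\begin{proof}
Let $P=K^{-1}\sqrt{M\ell/(Ah)}$, so that $P\geq\sqrt M\geq h$, and take a prime $p$ with $2P<p\leq4P$. Then $p\leq M$ and $\ell/p\leq AKLh$, and (a) holds for all $a\in\Omega_\ell$.

Call $a\in\Omega_\ell$ \emph{exceptional} if some nonzero $y\in2\pi\Z^d$ satisfies $|y_\perp|\leq L/h$ and $|y_\parallel|\leq LM/(ph)$. In this case $|y|\leq2LM/(ph)$, and $a$ lies within distance $r_y=2RL/(h|y|)$ of the line $\R y$. Since $1\leq r_y=o(R)$, each $y$ accounts for $O(\ell r_y^{d-1})$ points of $\Omega_\ell$. The number of exceptional points is therefore
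\[
\ll\ell\,(RL/h)^{d-1}\sum_{0<|y|\leq2LM/(ph)}|y|^{1-d}\ll L^dR^{d-1}\ell/p .
\]

Let $a$ be non-exceptional. Choose $\xi$ uniformly from $(\Z/p\Z)^d\setminus\{0\}$ and put $\Lambda=\{x\in\Z^d:\ip x\xi\equiv0\bmod p\}$, so that $\Lambda^*=2\pi(\Z^d+\Z\xi/p)$.

To treat (b), let $D$ multiply $u$ by $2ph/(LM)$ and the vectors orthogonal to $u$ by $4h$. A vector $v$ satisfying the two inequalities in (b) has $|D^{-1}v|\leq1$, and hence $\hat\kappa(iD^{-1}v)\gg1$. So the number of such $v\in\Z^d$ is
\[
\ll\sum_{v\in\Z^d}\hat\kappa(iD^{-1}v)=(2\pi)^d\det D\sum_{y\in2\pi\Z^d}\kappa(Dy)\ll p/L,
\]
where only $y=0$ contributes because $a$ is non-exceptional. As $p>2h$, each nonzero one lies in $\Lambda$ with probability at most $1/p$. Thus (b) fails with probability $O(1/L)$.

The cylinder in (c) contains no nonzero point of $2\pi\Z^d$. Its volume is $O(1/(Lp))$, and its radius and length exceed $1/p$, so it contains $O(p^{d-1}/L)$ points of $(2\pi/p)\Z^d$. Each nonzero one lies in $\Lambda^*$ with probability at most $p^{1-d}$. Thus (c) also fails with probability $O(1/L)$.

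For $L$ independent choices of $\xi$, the probability that none of the lattices is adapted to $a$ is at most $2^{-L}$. Since $2^{-L}|\Omega|<1$, some choice works for all non-exceptional points at once.
\end{proof}

\begin{thm}\label{thm:upper}
For every $d\geq2$ there is a constant $C$ with the following property. For large $H$, there is a nonzero ghost $f\colon\Z^d\to\R$ for the set of all lattice directions with $|s|\leq H$ that is negative at no more than $H^{d^2}(\log H)^C$ points.
\end{thm}
\begin{proof}
Take $h=\lceil H/c_0\rceil$, and apply Lem.~\ref{lem:lattices} to each of the $O(\log M)$ numbers $\ell=2^j\tau_-<\tau_+$, $j\geq0$. Let $F$ consist of the following points of $\Omega$:
\begin{enumerate}[(1)]
\item the $O(R^{d-1}\tau_-)$ points of depth less than $\tau_-$;
\item the points in one coset of $\Lambda_0$, chosen so that there are $O(R^d/M)$ of them;
\item for each $\ell$, the points of $\Omega_\ell$ to which no lattice of the family is adapted;
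\item for each $\ell$ and each lattice of its family, the points of depth at most $4\ell$ in one coset of that lattice, chosen so that there are $O(R^{d-1}\ell/p)$ of them.
\end{enumerate}
The cosets in (2) and (4) exist by averaging. Altogether
\[
|F|\leq R^{d-1}h\,L^{O(1)}=M^dL^{O(1)}\leq H^{d^2}(\log H)^C .
\]
On the other hand $M^{d+1}\ll|\Omega|\leq M^{d+1}L^{O(1)}$, so $\Omega\setminus F$ is not empty.

Let $a\in\Omega\setminus F$. By Lems.~\ref{lem:interior} and~\ref{lem:boundary}, $a$ is served either by $\Lambda_0$ or by a lattice from the family of its layer. Denote this lattice by $\Lambda$, its index by $p$, its chosen coset by $x_0+\Lambda$, and the associated function by $w^a$. Then $p\ll M$, and the support of $w^a$ meets $x_0+\Lambda$ only in points of $F$. Let $\chi$ run through representatives of the $p-1$ nonzero classes of $\Lambda^*/2\pi\Z^d$, and form the real ghost
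\[
f^a=-\re\sum_\chi e^{i\ip{x_0}\chi}f_\chi .
\]
By \eqref{eq:serve} and the orthogonality of characters,
\[
\bigl|f^a-w^a\,(1-p\one_{x_0+\Lambda})\bigr|\ll M^{-d-2}\,W .
\]
Hence $f^a$ vanishes outside $\Omega$, and $f^a(x)\geq w^a(x)-O(M^{-d-2})W(x)$ for $x\notin F$.

Finally, let $f=\sum_{a\in\Omega\setminus F}f^a$. Since $w^a\geq0$ and $w^x(x)\geq W(x)$, every $x\in\Omega\setminus F$ satisfies
\[
f(x)\geq W(x)\bigl(1-O(|\Omega|M^{-d-2})\bigr)>0 .
\]
So $f$ is a nonzero ghost that is negative only at points of $F$.
\end{proof}

\section{Remarks and consequences}\label{sect:remarks}
Together, the two theorems give the result announced in the introduction.

\begin{cor}\label{cor:main}
For every $d\geq2$ there are constants $c,C>0$ such that, for large $m$,
\[
c\,m^d\leq\psi_d^+(m)\leq m^d(\log m)^C .
\]
In particular, the smallest non-additive sets for $m$ lattice directions in the plane have $m^{2+o(1)}$ points.
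\end{cor}
\begin{proof}
The lower bound is Thm.~\ref{thm:lower}. Primitive vectors have positive density in $\Z^d$ (see~\cite{nymann}), so there is a set $S$ of $m$ lattice directions of length at most $H\asymp m^{1/d}$. A hyperplane contains $O(H^{d-1})$ of them. Hence $b(S)=(1-O(m^{-1/d}))\binom md$, and $S$ is spread. Now apply Thm.~\ref{thm:upper}.
\end{proof}

The proof shows that $\psi^+(S)=m^{d+o(1)}$ for \emph{every} set $S$ of $m$ lattice directions of length $O(m^{1/d})$. Solving for $m$, we obtain the lattice form of the theorem of R\'enyi and Heppes. Here a mass distribution is a finite nonnegative Borel measure, and its X-rays are its projections.

\begin{cor}\label{cor:renyi}
For every $d\geq2$ there are constants $C_1,C_2$ such that the following holds for large $n$.
\begin{enumerate}[(i)]
\item Every distribution of at most $n$ point masses in $\R^d$ is determined, among all mass distributions, by its X-rays in any spread set of at least $C_1n^{1/d}$ lattice directions. For $d=2$, any $C_1>3$ will do.
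\item If the points and masses are rational, they can be computed from these X-rays in polynomial time.
\item There are a spread set of at least $n^{1/d}(\log n)^{-C_2}$ lattice directions and a set of at most $n$ lattice points that has the same X-rays in these directions as another function $\Z^d\to[0,1]$.
\end{enumerate}
\end{cor}
\begin{proof}
Two of the X-rays confine any competing distribution to at most $n^2$ intersection points of lines. Its difference with the given distribution is thus a ghost with at most $n$ negative values, and (i) follows from Thm.~\ref{thm:lower}. On these intersection points the X-ray equations then have a unique nonnegative solution, which linear programming finds. This proves (ii). Part (iii) restates the upper bound of Cor.~\ref{cor:main}.
\end{proof}

For comparison, reconstructing lattice sets of unrestricted size from three or more fixed directions is NP-hard~\cite{ggp}. Since the difference of two sets with equal X-rays is a ghost, Thm.~\ref{thm:lower} also applies to switching components.

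\begin{cor}
For large $m$, two different finite subsets of $\Z^d$ with equal X-rays in a spread set of $m$ lattice directions have at least $c\,m^d$ points each, where $c>0$ depends only on $d$.
\end{cor}

For the directions used by Alpers and Larman, their exponent $d+1+\varepsilon$ can therefore not be lowered below $d$. Some condition beyond spanning is needed for this, because $\psi_{\Z^d}(m)=O(m^{3+\varepsilon})$ for every $d$ \cite[Rem.~6.2]{alpers}.

\begin{rema}
The ghosts with support in a given finite set form a vector space defined over $\Q$, so the ghost in Thm.~\ref{thm:upper} can be taken integer-valued. This gives two lattice multisets with equal X-rays in $m$ spread directions, one of which has only $m^{d+o(1)}$ distinct points. We have not tried to optimize the power of the logarithm, and we do not know whether a logarithmic factor is needed.
\end{rema}

\begin{rema}
The positive part of our ghost has $m^{d+1+o(1)}$ points, so Thm.~\ref{thm:upper} does not improve the upper bound on $\psi_{\Z^2}(m)$, and \cite[Problem~1]{ag} remains open. The theorem does show that a lower bound of order $m^{2+\varepsilon}$ for that function cannot come from an argument that establishes uniqueness among nonnegative functions. Such a bound would have to use that the second set is small or integral as well.
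\end{rema}

\end{document}
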